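\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathcal P}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem*{qna}{Question I}
\newtheorem*{qnb}{Question II}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
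\newcommand{\topic}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1.}\ }
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[Homotopy nilpotency via EO-theory]{Homotopy nilpotency of the classical groups via the EO-theory of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins proved that the groups $SU(n)$ and $Sp(n)$ are homotopy nilpotent. His argument gives no estimate for the nilpotency class, and the lower bounds known so far do not grow with $n$. In this paper, we prove that the class is unbounded: it is at least $(2-o(1))n$ for $SU(n)$, and at least $(4-o(1))n$ for $Sp(n)$. We convert an iterated commutator into an extension problem over a Thom spectrum on $\C P^m$, and obstruct the extension using the higher real $K$-theory $EO_{p-1}$. The method also shows that every word outside the second derived subgroup of a free group defines an essential word map on $SU(n)$ for large $n$, and that the groups of self maps $[SU(n),SU(n)]$ have unbounded nilpotency class.
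\end{abstract}

\maketitle

\section{Introduction}

A compact connected Lie group $G$ which is not a torus is far from nilpotent as a group, but it may be nilpotent up to homotopy. Following Berstein and Ganea \cite{BG61}, the homotopy nilpotency class $\nil G$ is the least $c$ for which the iterated commutator map $G^{c+1}\to G$ is null-homotopic. Equivalently, it is the supremum of the nilpotency classes of the groups $[X,G]$. Bott's computation of Samelson products \cite{Bot60} gives non-trivial commutators in the classical groups, and Porter \cite{Por64} proved that $\nil S^3=3$. As an application of the nilpotence theorem, Hopkins \cite{Hop89} showed that $\nil G$ is finite if $H_\ast(G;\Z)$ is torsion free. Rao \cite{Rao97} proved the converse. Among the simple groups, the class is thus finite precisely for $SU(n)$ and $Sp(n)$.

This leaves the problem of how the class of these groups depends on $n$, and in the first place, of whether it is bounded. The proof in \cite{Hop89} gives no estimate. A prediction comes from a conjecture of \=Oshima \cite{Osh00}, which says that for a simple group $G$, the group $[G,G]$ of homotopy classes of self maps has class at least $\rank G$. This would force $\nil G\geq \rank G$. Commutators in $[X,U(n)]$ have been studied by Hamanaka and Kono \cite{HK03} and by Hamanaka \cite{Ham07}, with exact results when $\dim X\leq 2n+2$. However, all the lower bounds for $\nil SU(n)$ and $\nil Sp(n)$ that we know of are small constants. We prove that the class is unbounded, and that it eventually exceeds the rank.

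\begin{thma}(Theorem \ref{growth})
As $n\to\infty$,
\[\nil SU(n)\geq (2-o(1))\,n,\qquad \nil Sp(n)\geq (4-o(1))\,n.\]
In particular, $\nil G>\rank G$ for all but finitely many compact connected simple Lie groups $G$.
\end{thma}

We do not obtain an upper bound, so the exact order of growth remains open.

\topic{Localization at a prime}
The class of $G_{(p)}$ is understood when $p$ is large compared to $G$. McGibbon \cite{McG84} determined when $G_{(p)}$ is homotopy commutative, and Kaji and Kishimoto \cite{KK10} computed the class at regular primes. Kishimoto \cite{Kis09} treated $SU(n)$ for $p>5$ and $n<2p$. In all these cases the class is at most $3$. Theorem A comes from the primes near $\sqrt n$, where the answer is quite different.

\begin{thmb}(Theorem \ref{local})\\
a) Let $p$ be an odd prime and $n\geq (p-1)^2$. Then
\[\nil SU(n)_{(p)}\geq\begin{cases}2(p-1)^2-1&\mbox{if } n\not\equiv 1 \pmod p,\\ 2(p-1)(p-2)-1&\mbox{if } n\equiv 1\pmod p.\end{cases}\]
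b) Let $p\geq 5$ and $2n\geq (p-1)^2$. Then $\nil Sp(n)_{(p)}\geq 2(p-1)(p-3)-1$.
\end{thmb}

For example, $\nil SU(5)\geq 7$ and $\nil SU(17)\geq 31$.

\topic{Word maps}
An element $w$ of the free group $F$ on $d$ letters defines a word map $SU(n)^d\to SU(n)$. Klyachko and Thom \cite{KT17} used the homotopy class of the commutator map to solve equations over groups, and were led to study the homotopy classes of word maps in general. For fixed $n$, every word that lies deep enough in the lower central series gives a null-homotopic map. We fix the word instead. Write $F''$ for the second derived subgroup of $F$.

\begin{thmc}(Theorem \ref{words})
If $w\notin F''$, then the word map $w:SU(n)^d\to SU(n)$ is not null-homotopic for all sufficiently large $n$.
\end{thmc}

This applies to all the Engel words. Our invariant takes values in a metabelian group, so it says nothing about words in $F''$.

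\topic{Groups of self maps}
Kono and \=Oshima \cite{KO04} studied when $[G,G]$ is abelian, and Kishimoto and Kono \cite{KK09} verified \=Oshima's conjecture for $PU(p)$, which has torsion in its homology. We do not settle the conjecture, but we obtain unbounded classes for groups with torsion free homology.

\begin{thmd}(Theorem \ref{selfmaps})
Let $p\geq 7$ be a prime and $n=2p(p-1)$. The group $[SU(n),SU(n)]$ has nilpotency class at least $p$.
\end{thmd}

\medskip

We now explain the method. The group $U(m)$ acts on $S^{2m+1}=U(m+1)/U(m)$, and stably this action is the $J$-homomorphism. Let $z\in\pi_{2m}U(m)$ be the boundary of the fundamental class of the sphere. Then a commutator $[g_1,[g_2,\dots,[g_k,z]\dots]]$ is the boundary of a class which stabilizes to the product of the $J(g_i)-1$. If the commutator is trivial, this product extends from the bottom cell over the Thom spectrum
\[T_m=\Sigma^{2m}(\C P^m)^{-\tau},\]
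where $\tau$ is the tangent bundle. So we are led to two questions in stable homotopy theory.

\begin{qna}
Which elements of $\pi_\ast\Sph$ factor through smash powers of $J-1:\Sigma^\infty U(n)\to\Sph$?
\end{qna}

\begin{qnb}
Which elements of $\pi_\ast\Sph$ fail to extend over $T_m$?
\end{qnb}

\topic{$EO$-theory of projective spaces}
We approach these questions by the method of Basu and Biswas \cite{BB26}, who used it to study exotic spheres. They map stable cohomotopy classes of $\C P^m$ to the higher real $K$-theory $EO_{p-1}$, where projective spaces break into iterated cones of $\alpha_1$. The length of such a cone controls which powers of $\beta_1$ survive, and a cone with $p$ cells kills $\beta_1$ itself. These cones were studied earlier by Chatham \cite{Cha20}.

In our problem the cones occur twice. A cone with $p$ cells lies in the cofiber of the $J$-homomorphism on $\Sigma\C P^{p(p-2)}\subset SU((p-1)^2)$, so that two commutators produce one factor of $\beta_1$. Another cone lies at the bottom of $T_m$, and prevents the powers of $\beta_1$ from extending.

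\begin{thme}(Propositions \ref{factor} and \ref{noext})
Let $p$ be an odd prime.\\
a) The element $\beta_1$ factors through the smash square of $J-1:\Sigma^\infty\Sigma\C P^{p(p-2)}\to\Sph_{(p)}$.\\
b) Let $m\geq (p-1)^2$ and $m\equiv i\pmod p$ with $0\leq i\leq p-2$. For $a<(p-1)(p-1-i)$, the image of $\beta_1^a$ in $\pi_\ast EO_{p-1}$ does not extend over $T_m$.
\end{thme}

Part b) is a form of the computation for iterated cones in \cite[\S 4]{BB26}, and we give a short direct proof. The two geometric inputs also have precedents. The link between commutators and the $J$-homomorphism is the one in James' theory of relative Samelson products \cite{Jam76}. The passage to $T_m$ is a dual form of the stable retraction of $U(m+1)$ onto $\Sigma\C P^m_+$ \cite{Jam76,Mil85}.

\begin{notation} We use the following conventions.
\begin{itemize}
\item The letter $X$ denotes a finite connected complex, $[X,G]$ is the group of free homotopy classes, and $[g,h]=ghg^{-1}h^{-1}$.
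\item $\Sph$ is the sphere spectrum, and $\pi^\ast(X)$ is the unreduced stable cohomotopy ring of $X$.
\item For $g:X\to U(n)$, the class $J(g)\in\pi^0(X)$ is represented by the action map $X_+\wedge S^{\C^n}\to S^{\C^n}$. It is unchanged by the inclusion $U(n)\subset U(n+1)$, and $J(gh)=J(g)J(h)$.
\item For an odd prime $p$, we put $q=2p-2$ and $b=pq-2$. The element $\beta_1$ generates $\pi_b\Sph_{(p)}\cong\Z/p$.
\item The classes $x_{2i-1}\in H^{2i-1}(U(n))$ are the suspensions of the Chern classes. They are primitive, and $\PP^1x_{2i-1}=(i-1)x_{2i-1+q}$ modulo $p$.
\item The Thom class of a Thom spectrum is written $U$, and the inclusion of its bottom cell is written $1$.
\end{itemize}
\end{notation}

\topic{Organization}
In \S\ref{comm}, we relate commutators to extension problems over $T_m$, and illustrate this with real $K$-theory. The computations with $EO_{p-1}$ are in \S\ref{eo}. In \S\ref{conseq}, we deduce the results on nilpotency classes, word maps, and self maps.

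\section{Commutators and the stable cohomotopy of projective spaces}\label{comm}

In this section we construct a stable invariant for commutators in $U(m)$, and find the condition which it satisfies when the commutator is trivial.

\topic{The fiber of $U(m)\to U(m+1)$}
Let $e\in\C^{m+1}$ be the last basis vector, with stabilizer $U(m)$. Define
\[\Phi_m=\{\gamma:[0,1]\to U(m+1)\mid \gamma(0)=1,\ \gamma(1)\in U(m)\}.\]
This is a topological group under pointwise multiplication, and $U(m)$ acts on it by conjugation. The map $\partial:\Phi_m\to U(m)$, $\partial\gamma=\gamma(1)$, is an equivariant homomorphism. It is a fibration with fiber $\Omega U(m+1)$, so the sequence
\begin{equation}\label{exact}
[X,\Omega U(m+1)]\to[X,\Phi_m]\xrightarrow{\partial}[X,U(m)]
\end{equation}
is exact. The formula $\varepsilon(\gamma)(t)=\gamma(t)e$ defines a weak equivalence $\varepsilon:\Phi_m\to\Omega S^{2m+1}$. For $\varphi\in[X,\Phi_m]$, let
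\[s(\varphi)\in\pi^{2m}(X)\]
be the stable class of the map $\Sigma(X_+)\to S^{2m+1}$ adjoint to $\varepsilon\varphi$. We write $\varphi_0\in\pi_{2m}\Phi_m$ for the element with $s(\varphi_0)$ of degree one.

\begin{prop}\label{invariant}
The map $s$ is a homomorphism, and $s(g\cdot\varphi)=J(g)s(\varphi)$ for $g\in[X,U(m)]$. Consequently, for $g_1,\dots,g_k\in[X,U(m)]$ there is a $\varphi'\in[X,\Phi_m]$ with
\[\partial\varphi'=[g_1,[g_2,\dots,[g_k,\partial\varphi]\dots]],\qquad s(\varphi')=\prod_{i=1}^k(J(g_i)-1)\cdot s(\varphi).\]
\end{prop}

\begin{proof}
For $\gamma,\delta\in\Phi_m$, consider the square $(t,t')\mapsto\gamma(t)\delta(t')e$. Its diagonal is $\varepsilon(\gamma\delta)$. Since $\delta(1)e=e$, two of its sides form the concatenation of $\varepsilon(\delta)$ and $\varepsilon(\gamma)$. This gives a natural homotopy between these loops, and so $s$ is additive.

For $h\in U(m)$ we have $\varepsilon(h\gamma h^{-1})=h\,\varepsilon(\gamma)$. The sphere $S^{2m+1}$, based at $e$, is $U(m)$-equivariantly homeomorphic to $S^{\C^m\oplus\R}$. Hence $s(g\cdot\varphi)=J(g)s(\varphi)$. Finally,
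\[[g,\partial\varphi]=\partial\big((g\cdot\varphi)\varphi^{-1}\big),\qquad s\big((g\cdot\varphi)\varphi^{-1}\big)=(J(g)-1)s(\varphi),\]
and the last statement follows by induction on $k$.
\end{proof}

\topic{Extensions over $T_m$}
Let $T$ be a spectrum with a map $1:\Sph\to T$. We say that a map of spectra $y:Z\to R$ \emph{extends over $T$} if it factors through $Z\wedge 1:Z\to Z\wedge T$. This property is preserved by taking multiples, by composing on either side, and by smashing with another map. If $y$ extends over $T$ and $\theta\in\pi_\ast\Sph$ maps to zero in $\pi_\ast T$, then $\theta y=0$.

\begin{prop}\label{extend}
If $\varphi\in[X,\Phi_m]$ satisfies $\partial\varphi=1$, then $s(\varphi)$ extends over $T_m$.
\end{prop}

\begin{proof}
By \eqref{exact}, we may assume that $\varphi$ maps into $\Omega U(m+1)$. Let $L$ be the tautological line bundle over $\C P^m$, so that $\Hom(L,\C^{m+1})=\C\oplus\tau$. The unit sphere bundle of $\Hom(L,\C^{m+1})$, based at the inclusion of $L$, is the fiberwise one point compactification $S^{\tau\oplus\R}$. A loop $\gamma\in\Omega U(m+1)$ gives the based loop $t\mapsto\gamma(t)|_L$ in each fiber. In the fiber over the line $\C e$, this loop is $\varepsilon(\gamma)$.

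Thus $\varphi$ gives a fiberwise based map $\C P^m\times\Sigma(X_+)\to S^{\tau\oplus\R}$ over $\C P^m$. Choose a bundle $\nu$ and a trivialization $\tau\oplus\nu\cong\R^N$. Smashing fiberwise with $S^\nu$ and projecting to the fiber, we get
\[\Sigma(X_+)\wedge(\C P^m)^\nu\to S^{N+1}.\]
This is a stable map $X_+\wedge T_m\to S^{2m}$. Its restriction to the bottom cell, which is the fiber over $\C e$, is $\pm s(\varphi)$.
\end{proof}

\begin{exam}
Let $m$ be even, and let $g:S^1\to U(m)$ generate $\pi_1$. Then $J(g)-1$ is the Hopf map $\eta$. In $T_m$ we have $Sq^2U\neq0$, so every class that extends over $T_m$ is annihilated by $\eta$. As $\eta^2\neq0$ in $\pi_\ast KO$, the commutator of $g$ and $\partial\varphi_0$ on $S^1\times S^{2m}$ is non-trivial. Using $\eta^3\neq0$ in $\pi_\ast\Sph$, we get a non-trivial commutator of length three. The argument stops here because $\eta^4=0$. In \S\ref{eo} we replace $\eta$ by $\beta_1$ and $KO$ by $EO_{p-1}$.
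\end{exam}

\topic{Spherical classes in smaller groups}
The residue of $m$ modulo $p$ will matter, so we need some freedom in choosing $m$ for a given group.

\begin{lemma}\label{spherical}
Let $p$ be an odd prime. Suppose that one of the following holds.\\
a) $G=SU(n)$ and $2\leq n\leq m\leq n+p-2$.\\
b) $G=Sp(n)$, $m$ is odd, and $2n<m\leq 2n+p-2$.\\
Then there is a $z\in\pi_{2m}G$ whose image in $\pi_{2m}U(m)$ is $u\,\partial\varphi_0$ for an integer $u$ prime to $p$.
\end{lemma}

\begin{proof}
Recall that $\pi_{2l+1+j}(S^{2l+1})$ is finite of order prime to $p$ for $0<j<2p-3$. In case a), the manifold $U(m)/U(n)$ is an iterated bundle with fibers $S^{2l+1}$, $n\leq l<m$. Since $0<2m-(2l+1)\leq 2p-5$, the group $\pi_{2m}(U(m)/U(n))$ is finite of order prime to $p$. So a multiple of $\partial\varphi_0$ prime to $p$ comes from $\pi_{2m}U(n)=\pi_{2m}SU(n)$.

In case b), write $m=2m'+1$. The subgroup $Sp(m'+1)\subset U(m+1)$ acts transitively on $S^{2m+1}$ with stabilizer $Sp(m')$. Hence $\partial\varphi_0$ comes from $\pi_{2m}Sp(m')$. The manifold $Sp(m')/Sp(n)$ is an iterated bundle with fibers $S^{4l+3}$, $n\leq l<m'$, and $0<2m-(4l+3)\leq 2p-7$. We conclude as before.
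\end{proof}

\section{Higher real K-theory of Thom spectra over projective spaces}\label{eo}

We now prove Theorem E. Throughout this section $p$ is an odd prime, spectra are localized at $p$, and cohomology has coefficients in $\F_p$.

\topic{The homotopy groups of $EO_{p-1}$}
Let $E_{p-1}$ be Morava $E$-theory at height $p-1$. Let $\Gamma$ be a maximal finite subgroup of the extended stabilizer group containing an element of order $p$. We write $EO$ for the commutative ring spectrum $EO_{p-1}=E_{p-1}^{h\Gamma}$.

Its homotopy fixed point spectral sequence was computed by Hopkins and Miller; see \cite{Nav10,HMS17}. In positive filtration, the $E_2$-page agrees with $\F_p[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$. Here $\alpha$, $\beta$, $\Delta$ have filtrations $1$, $2$, $0$, and $\alpha$, $\beta$ detect the images of $\alpha_1$, $\beta_1$. Up to units, the differentials are generated by
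\[d_{2p-1}(\Delta)=\alpha\beta^{p-1},\qquad d_{2(p-1)^2+1}(\alpha\Delta^{p-1})=\beta^{(p-1)^2+1}.\]
In particular, the $E_\infty$-page vanishes in odd filtrations above $2p-3$. Writing $\beta$ also for the image of $\beta_1$, we obtain the two facts that we need.

\begin{theorem}(Hopkins--Miller)\label{hm}
In $\pi_\ast EO$, we have $\beta^{(p-1)^2}\neq0$, and $\beta^{p-1}$ annihilates every element of odd degree.
\end{theorem}

\topic{Iterated cones of $\alpha_1$}
For $j\leq p-1$, let $C^{[j]}$ be the $jq$-skeleton of $BP$ in a minimal cell structure. It has one cell in each of the dimensions $0,q,\dots,jq$, and $(\PP^1)^j$ is non-zero on $H^0(C^{[j]})$. It is one of the complexes with this name in \cite{BB26}.

\begin{defn}
Let $1\leq j\leq p-1$. A finite spectrum $T$ with a map $1:\Sph\to T$ \emph{begins with a block of length $j$} if the following hold.\\
(1) $H_\ast(T;\Z_{(p)})$ is free and concentrated in even non-negative degrees, and $1$ generates $H_0$.\\
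(2) $H_{lq}(T;\Z_{(p)})$ has rank one for $0\leq l\leq j$.\\
(3) $(\PP^1)^j$ is non-zero on $H^0(T)$.
\end{defn}

The spectrum $C^{[j]}$ is an example. Part b) of the next lemma is a version of Toda's description of $\beta_1$ as a $p$-fold bracket of $\alpha_1$.

\begin{lemma}\label{block}
Suppose that $T$ begins with a block of length $j$.\\
a) $\pi_{lq-1}T=0$ for $1\leq l\leq j$. Hence $1:\Sph\to T$ extends to a map $C^{[j]}\to T$.\\
b) If $j=p-1$, then $\beta_1$ maps to zero in $\pi_bT$.
\end{lemma}

\begin{proof}
We use the Adams--Novikov spectral sequence \cite[Chapter 4]{Rav86}, with $E_2$-page $\Ext^{s,t}(M)=\Ext^{s,t}_{BP_\ast BP}(BP_\ast,M)$ for $M=BP_\ast T$. These groups vanish if $t$ is odd or $t<sq$. A non-zero group with $t-s\leq pq-2$ therefore has $s\leq p$, and so $t<(p+1)q$. We work in this range of $t$ for the rest of the proof. Of the generators of $BP_\ast BP$, only $v_1$ and $t_1$ occur in it.

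Let $D=\F_p[t_1]$ with $t_1$ primitive, and let $N=H_\ast(T;\F_p)$, which in our range is the $D$-comodule $M/(p,v_1)$. The group $\Ext^{s,t}(M)$ is finitely generated over $\Z_{(p)}$, so it vanishes if $\Ext^{s,t}(M/p)$ does. Filtering $M/p$ by the powers of $v_1$, we see that
\begin{equation}\label{reduce}
\Ext^{s,t}(M)=0\quad\mbox{if}\quad\Ext_D^{s,t-lq}(\F_p,N)=0\mbox{ for all } l\geq0.
\end{equation}
The algebra $\Ext_D(\F_p,\F_p)$ is generated by exterior classes $h_i$ of bidegree $(1,p^iq)$ and polynomial classes $b_i$ of bidegree $(2,p^{i+1}q)$. It vanishes for $s\geq3$ in our range. Filtering $N$ by degree and using \eqref{reduce}, we get $\Ext^{s,t}(M)=0$ for $s\geq3$ and $t-s\leq pq-2$. The image of $\beta_1$ has filtration at least $2$. So it remains to show that $\Ext^{1,lq}(M)=0$ for $l\leq j$, and that $\Ext^{2,pq}(M)=0$ if $j=p-1$.

As these values of $t$ are multiples of $q$, we may replace $N$ in \eqref{reduce} by its summand $N'$ in degrees divisible by $q$. Let $N_0\subset N'$ be the subcomodule in degrees at most $jq$. The coaction on $N_0$ is determined by $\PP^1$. By conditions (2) and (3), $N_0$ is isomorphic to the span of $1,t_1,\dots,t_1^j$ in $D$. Both $N'/N_0$ and $D/N_0$ lie in degrees at least $(j+1)q$. For $s\geq1$, the group $\Ext_D^{s,t}(\F_p,N_0)$ is a quotient of $\Ext_D^{s-1,t}(\F_p,D/N_0)$. It follows that
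\[\Ext^{s,t}_D(\F_p,N')=0\quad\mbox{for } s\geq1\mbox{ and } t<(j+s)q.\]
The cases $s=1$ and $s=2$ give the required vanishing. Finally, the obstructions to extending $1$ over $C^{[j]}$ lie in the groups $\pi_{lq-1}T$ for $1\leq l\leq j$.
\end{proof}

\topic{The $J$-homomorphism on projective spaces}
We turn to Question I. Let $Y$ be a finite connected complex whose reduced integral homology is free and concentrated in odd degrees. Call a based map $\rho:Y\to U(N)$ \emph{admissible} if, for $1\leq l\leq p-1$, the group $H^{lq-1}(Y)$ is one dimensional and spanned by $\rho^\ast x_{lq-1}$.

\begin{exam}\label{admissible}
The reflection map $\Sigma\C P^{r}\to SU(r+1)$ sends $x_3,\dots,x_{2r+1}$ to a basis of the reduced integral cohomology. The inclusion of the quaternionic quasi-projective space $Q_r\to Sp(r)\subset U(2r)$ does the same for $x_3,x_7,\dots,x_{4r-1}$. See \cite{Jam76} for both. As $(p-1)q-1=2(p-1)^2-1$, the maps
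\[\Sigma\C P^{p(p-2)}\to SU\big((p-1)^2\big),\qquad Q_{(p-1)^2/2}\to Sp\big((p-1)^2/2\big)\]
are admissible.
\end{exam}

For a based map $\rho$, the class $J(\rho)-1$ is reduced. We regard it as a stable map $\lambda:Y\to\Sph$.

\begin{prop}\label{factor}
If $\rho$ is admissible, then $\beta_1=(\lambda\wedge\lambda)\circ\omega$ for some stable map $\omega:S^b\to Y\wedge Y$.
\end{prop}

\begin{proof}
Let $\xi$ be the bundle over $\Sigma Y$ with clutching function $\rho$. Let $T$ be its Thom spectrum, with the bottom cell in degree $0$. Covering $\Sigma Y$ by two cones presents $T$ as the pushout of the two maps $1,J(\rho):Y_+\to\Sph$. So $T$ is the cofiber of $\lambda$.

We claim that $T$ begins with a block of length $p-1$. Conditions (1) and (2) are clear. Let $y_l\in H^{lq}(\Sigma Y)$ be the suspension of $\rho^\ast x_{lq-1}$, so that $y_1=\pm c_{p-1}(\xi)$. The class $\PP^1U$ is $U$ times the $(p-1)$-th power sum of the Chern roots. Products vanish in $\Sigma Y$, so Newton's formula gives $\PP^1U=\pm y_1U$. For the same reason,
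\[\PP^1(y_lU)=(\PP^1y_l)U=-(l+1)y_{l+1}U\qquad\mbox{for } 1\leq l\leq p-2.\]
Hence $(\PP^1)^{p-1}U\neq0$, proving the claim.

Put $C=C^{[p-1]}$, and let $\iota:I\to\Sph$ be the fiber of $1:\Sph\to C$. By Lemma \ref{block} a), the map $\Sph\to T$ factors through $C$. Therefore $\iota$ factors through $\lambda$, and it suffices to factor $\beta_1$ through $\iota\wedge\iota$.

By Lemma \ref{block} b), $\beta_1$ lifts to an element of $\pi_bI$. The spectrum $I$ has cells in the dimensions $lq-1$ for $1\leq l\leq p-1$. So $\pi_b(C\wedge I)$ is filtered by subquotients of the groups $\pi_{(p-l)q-1}C$, which vanish by Lemma \ref{block} a). The cofiber sequence $I\wedge I\to I\to C\wedge I$ now shows that our element lifts to $\pi_b(I\wedge I)$.
\end{proof}

\topic{The spectra $T_m$}
We now consider Question II. Let $x$ generate $H^2(\C P^m)$. The bundle $\tau\oplus\C$ is a sum of $m+1$ copies of $L^\ast$, so $\PP^1(x^lU)=(l-m-1)x^{l+p-1}U$ in $H^\ast(T_m)$. This gives
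\begin{equation}\label{powers}
(\PP^1)^jU=(-1)^j(m+1)(m+2)\cdots(m+j)\,x^{j(p-1)}U.
\end{equation}
Thus, if $m\geq(p-1)^2$ and $m\equiv i\pmod p$ with $0\leq i\leq p-2$, then $T_m$ begins with a block of length $p-1-i$.

\begin{prop}\label{noext}
Let $m\geq(p-1)^2$ and $m\equiv i\pmod p$ with $0\leq i\leq p-2$. If $0\leq a<(p-1)(p-1-i)$, then $\beta^a:S^{ab}\to EO$ does not extend over $T_m$.
\end{prop}

\begin{proof}
Suppose that it does. By Lemma \ref{block} a), $\beta^a$ then extends over $C^{[p-1-i]}$.

Let $y\in\pi_\ast EO$ be a class of even degree which extends over $C^{[j]}$, where $j<p-1$. The obstruction to continuing a given extension over $C^{[j+1]}$ is an element of $\pi_\ast EO$ of odd degree. By Theorem \ref{hm}, it is annihilated by $\beta^{p-1}$. So $\beta^{p-1}y$ extends over $C^{[j+1]}$.

Applying this $i$ times, we find that $\beta^{a+i(p-1)}$ extends over $C^{[p-1]}$. By Lemma \ref{block} b), $\beta^{a+i(p-1)+1}=0$. The exponent is at most $(p-1)^2$, which contradicts Theorem \ref{hm}.
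\end{proof}

Combining the two propositions gives the result used for Theorems A, B, and C.

\begin{cor}\label{key}
Let $\rho:Y\to U(N)$ be admissible, and let $m$ and $i$ be as in Proposition \ref{noext}. If $0\leq k\leq 2(p-1)(p-1-i)-2$, then $\lambda^{\wedge k}:Y^{\wedge k}\to\Sph$ does not extend over $T_m$.
\end{cor}

\begin{proof}
Put $a=(p-1)(p-1-i)-1$. If $\lambda^{\wedge k}$ extends over $T_m$, then so does $\lambda^{\wedge 2a}$, and hence so does $\lambda^{\wedge 2a}\circ\omega^{\wedge a}=\beta_1^a$. Composing with the unit of $EO$ contradicts Proposition \ref{noext}.
\end{proof}

For Theorem D we need one more statement. It involves only low powers of $\beta_1$, and these are already visible in the Adams--Novikov spectral sequence.

\begin{lemma}\label{twocells}
Let $n$ be a positive multiple of $p$, and let $1\leq j\leq p-1$. Then $\beta_1^j$ has non-zero image in $\pi_\ast(T_{n-1}\wedge T_{n-2})$.
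\end{lemma}

\begin{proof}
Put $T=T_{n-1}\wedge T_{n-2}$. By \eqref{powers}, $\PP^1$ kills the Thom class of $T_{n-1}$, and $(\PP^1)^2$ kills that of $T_{n-2}$. So $(\PP^1)^{p-1}U=0$ in $H^\ast T$.

Let $A=\F_p[\PP^1]/(\PP^1)^p$. Reduction modulo $(p,v_1,v_2,\dots)$, followed by restriction to $A$, is a natural map
\[\Ext_{BP_\ast BP}(BP_\ast,BP_\ast T)\to\Ext_A(H^\ast T,\F_p).\]
For the sphere this map is multiplicative, and sends $\beta_1$ to a unit multiple of the periodicity class $b_0\in\Ext_A^2(\F_p,\F_p)$ \cite[Chapter 4]{Rav86}. By periodicity, the image of $b_0^j$ in $\Ext_A^{2j}(H^\ast T,\F_p)$ is zero only if the augmentation $H^\ast T\to\F_p$ factors through a free $A$-module. In that case, the image of $U$ in the free module has non-zero augmentation, and so is not killed by $(\PP^1)^{p-1}$. This is impossible. Hence $\beta_1^j$ is non-zero on the Adams--Novikov $E_2$-page for $T$, in filtration $2j$.

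The spectrum $\Sigma^\infty\C P^m_+$ splits into summands, each having homology in a single residue class of degrees modulo $q$ \cite{MNT71}. By Atiyah duality the same is true of $T_m$, and hence of $T$. So the differential $d_r$ vanishes unless $r\equiv1\pmod q$. Since $2j<q+1$, our class is not the target of a differential.
\end{proof}

\section{Consequences for commutators in the classical groups}\label{conseq}

\topic{The homotopy nilpotency class}
For a finite connected complex $X$, the group $[X,G_{(p)}]$ is the $p$-localization of the nilpotent group $[X,G]$ \cite{HMR75}. So an element of $[X,G]$ dies in $[X,G_{(p)}]$ only if it has finite order prime to $p$. In particular, $\nil G\geq\nil G_{(p)}$.

\begin{theorem}\label{local}
a) Let $p$ be an odd prime and $n\geq(p-1)^2$. Then $\nil SU(n)_{(p)}\geq2(p-1)(p-2)-1$. If $n\not\equiv1\pmod p$, then $\nil SU(n)_{(p)}\geq2(p-1)^2-1$.\\
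b) Let $p\geq5$ and $2n\geq(p-1)^2$. Then $\nil Sp(n)_{(p)}\geq2(p-1)(p-3)-1$.
\end{theorem}

\begin{proof}
Let $G$ be the group in question. We first choose $m$ as in Lemma \ref{spherical}, with a small residue $i$ modulo $p$. For $SU(n)$, the interval $[n,n+p-2]$ contains a multiple of $p$ unless $n\equiv1\pmod p$. In that case we take $m=n$, so that $i=1$.

For $Sp(n)$, we may choose $m$ among $2n+1,2n+3,\dots,2n+p-2$. Let $r$ be the residue of $2n+1$. If $r\leq2$, take $m=2n+1$. If $r\geq3$, then the progression $r,r+2,\dots,r+p-3$ contains $p$ or $p+1$. So we can always arrange that $i\leq2$.

In every case $m\geq(p-1)^2$ and $i\leq p-2$. It now suffices to prove that $\nil G_{(p)}\geq k+1$, where $k=2(p-1)(p-1-i)-2$.

Let $\rho:Y\to G$ be the admissible map of Example \ref{admissible}, and let $z\in\pi_{2m}G$ be given by Lemma \ref{spherical}. Put $X=Y^k\times S^{2m}$. Composing $\rho$ and $z$ with the projections, we obtain elements $g_1,\dots,g_k$ and $z$ of $[X,G]$. Consider the commutator of length $k+1$
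\[c=[g_1,[g_2,\dots,[g_k,z]\dots]].\]
By Proposition \ref{invariant}, its image in $[X,U(m)]$ is $\partial\varphi'$, where $s(\varphi')$ is $u$ times the composite
\begin{equation}\label{product}
X\to Y^{\wedge k}\wedge S^{2m}\xrightarrow{\lambda^{\wedge k}\wedge\,\mathrm{id}}S^{2m},
\end{equation}
and $u$ is prime to $p$.

Suppose that $c^v=1$ with $v$ prime to $p$. By Proposition \ref{extend}, $v\,s(\varphi')$ extends over $T_m$. The first map of \eqref{product} has a stable section. So $\lambda^{\wedge k}$ extends over $T_m$ after localizing at $p$, contrary to Corollary \ref{key}. Thus $c$ is non-trivial in $[X,G_{(p)}]$.
\end{proof}

\begin{theorem}\label{growth}
As $n\to\infty$, we have $\nil SU(n)\geq(2-o(1))n$ and $\nil Sp(n)\geq(4-o(1))n$. For all but finitely many compact connected simple Lie groups $G$, we have $\nil G>\rank G$.
\end{theorem}

\begin{proof}
Let $p$ be the largest prime with $(p-1)^2\leq n$. By the prime number theorem $p=(1+o(1))\sqrt n$, so Theorem \ref{local} a) gives the first estimate. For the second, take the largest prime with $(p-1)^2\leq2n$, and use Theorem \ref{local} b). Every other compact connected simple Lie group has torsion in its integral homology, and so has infinite class by \cite{Rao97}.
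\end{proof}

\topic{Word maps}
Let $F$ be the free group on $a_1,\dots,a_d$. For $w\in F$, let $f_l\in\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$ be the abelianization of the Fox derivative $\partial w/\partial a_l$ \cite{Fox53}. Suppose that an abelian group $B$ acts on an abelian group $A$, and evaluate $w$ on elements $(y_l,t_l)$ of $A\rtimes B$. The first coordinate of the result is $\sum_lf_l(t_1,\dots,t_d)y_l$. By the Magnus embedding theorem \cite{Mag39}, all the $f_l$ vanish if and only if $w\in F''$.

\begin{theorem}\label{words}
If $w\notin F''$, then the word map $w:SU(n)^d\to SU(n)$ is not null-homotopic for all sufficiently large $n$.
\end{theorem}

\begin{proof}
After renumbering the letters, we may assume that $f_1\neq0$. Expand it as a power series
\[f_1=\sum_\nu c_\nu(t_1-1)^{\nu_1}\cdots(t_d-1)^{\nu_d},\qquad c_\nu\in\Z.\]
Choose $\mu$ with $c_\mu\neq0$ and with $k=\mu_1+\dots+\mu_d$ minimal. Fix an odd prime $p>k$ which does not divide $c_\mu$. We prove the statement for $n\geq(p-1)^2$.

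As in the proof of Theorem \ref{local}, choose $m\in[n,n+p-2]$ with residue $i\leq1$. Note that $k\leq p-1\leq2(p-1)(p-1-i)-2$. Let $Y=\Sigma\C P^{p(p-2)}$ and $X=Y^k\times S^{2m}$. Lemma \ref{spherical} gives $z\in[X,SU(n)]$ and $\varphi\in[X,\Phi_m]$, both pulled back from $S^{2m}$, such that $z$ maps to $\partial\varphi$ and $s(\varphi)$ has degree $u$ prime to $p$.

Divide the $k$ factors $Y$ into sets $K_1,\dots,K_d$ of sizes $\mu_1,\dots,\mu_d$. Let $g_l:X\to SU(n)$ be the product of the maps $\rho\circ\mathrm{pr}_j$ for $j\in K_l$. Writing $\lambda_j=\mathrm{pr}_j^\ast\lambda$, we have
\[J(g_l)=\prod_{j\in K_l}(1+\lambda_j).\]
Since $Y$ is a suspension, $\lambda_j^2=0$. Therefore
\[(J(g_l)-1)^{\mu_l}=\mu_l!\prod_{j\in K_l}\lambda_j,\]
and the higher powers of $J(g_l)-1$ vanish. Every $\nu\neq\mu$ with $c_\nu\neq0$ has $\nu_l>\mu_l$ for some $l$. It follows that
\begin{equation}\label{fox}
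f_1(J(g_1),\dots,J(g_d))=c_\mu\,\mu_1!\cdots\mu_d!\;\lambda_1\cdots\lambda_k.
\end{equation}

In the group $[X,\Phi_m]\rtimes[X,U(m)]$, evaluate $w$ on $(\varphi,g_1),(1,g_2),\dots,(1,g_d)$. The result has the form $(\varphi',w(g_1,\dots,g_d))$. By Proposition \ref{invariant}, the pair $(s,J)$ is a homomorphism to $\pi^{2m}(X)\rtimes\pi^0(X)^\times$. So $s(\varphi')$ is the product of \eqref{fox} and $s(\varphi)$. This is a multiple of \eqref{product} by an integer prime to $p$.

The map $(\psi,g)\mapsto(\partial\psi)g$ is a homomorphism to $[X,U(m)]$, and it gives
\[w(zg_1,g_2,\dots,g_d)=(\partial\varphi')\,w(g_1,\dots,g_d).\]
If the word map is null-homotopic, both values of $w$ here are trivial, and so $\partial\varphi'=1$. By Proposition \ref{extend}, $\lambda^{\wedge k}$ extends over $T_m$ after localizing at $p$. This contradicts Corollary \ref{key}.
\end{proof}

\begin{exam}
The Engel word $[a_2,[a_2,\dots,[a_2,a_1]\dots]]$ with $k$ copies of $a_2$ has $f_1=(t_2-1)^k$. Its word map on $SU(n)$ is therefore essential whenever $n\geq(p-1)^2$ for some odd prime $p>k$.
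\end{exam}

\topic{Groups of self maps}
To work in $[G,G]$, we have to replace the spherical class $z$ by a self map of $G$. This is possible when the dimension of a Stiefel manifold matches the degree of a power of $\beta_1$.

\begin{theorem}\label{selfmaps}
Let $p\geq7$ be a prime and $n=2p(p-1)$. Then $[SU(n),SU(n)]$ has nilpotency class at least $p$.
\end{theorem}

\begin{proof}
Put $G=SU(n)$. The Stiefel manifold $G/SU(n-2)$ has dimension $4n-4$. Let $\pi:G\to S^{4n-4}$ be the projection to it, followed by the collapse onto the top cell. Since $2b=2n-4$, Freudenthal's theorem gives a map $\theta:S^{4n-4}\to S^{2n}$ representing $\beta_1^2$.

Take $m=n$ and $\varphi=\varphi_0\circ\theta\circ\pi\in[G,\Phi_n]$. As $\pi_{2n}U(n)=\pi_{2n}SU(n)$, the class $\partial\varphi$ comes from a self map $z$ of $G$. Let $k=p-1$, and let $c=[\mathrm{id},[\mathrm{id},\dots,[\mathrm{id},z]\dots]]$ with $k$ copies of the identity. We show that $c\neq1$.

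Suppose that $c=1$. By Propositions \ref{invariant} and \ref{extend}, the class $(J(\mathrm{id})-1)^k\beta_1^2[\pi]$ extends over $T_n$, where $[\pi]\in\pi^{4n-4}(G)$ is the stable class of $\pi$. From now on we localize at $p$. Since $p$ divides $n$, the spectrum $T_n$ begins with a block of length $p-1$. Lemma \ref{block} b) gives
\begin{equation}\label{vanish}
\beta_1^3\,(J(\mathrm{id})-1)^k\,[\pi]=0\quad\mbox{in }\pi^\ast(G).
\end{equation}

Let $Y=\Sigma\C P^{p(p-2)}$, $Y'=\Sigma\C P^{n-1}$, and $Y''=\Sigma\C P^{n-2}$. Multiplying the reflection maps in the order shown defines
\[h:Y'\times Y''\times Y^k\to G.\]
The factors $Y$ map into $SU(n-2)$, so $\pi h$ factors through $Y'\times Y''$. In cohomology, $\pi$ pulls the generator back to $\pm x_{2n-1}x_{2n-3}$. These classes are primitive, and so their product restricts to a generator of $H^{4n-4}(Y'\times Y'';\Z)$. By Hopf's theorem, $h^\ast[\pi]=\pm\kappa$, where $\kappa$ is the class of the collapse of $Y'\times Y''$ onto its top cell.

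The class $\kappa$ is a product of reduced classes from $Y'$ and $Y''$. Both spaces are suspensions, so $\kappa$ is annihilated by every reduced class from $Y'$ or $Y''$. Hence
\[(J(h)-1)^k\kappa=\Big(\prod_{j=1}^k(1+\lambda_j)-1\Big)^k\kappa=k!\,\lambda_1\cdots\lambda_k\,\kappa.\]
As $k!$ is prime to $p$, equation \eqref{vanish} shows that $\beta_1^3\,(\kappa\wedge\lambda^{\wedge k})=0$ on $Y'\wedge Y''\wedge Y^{\wedge k}$.

Composing with the map $\omega^{\wedge k/2}$ of Proposition \ref{factor}, we find that $\beta_1^j$ annihilates the class of the top cell of $\C P^{n-1}\times\C P^{n-2}$, where $j=(p+5)/2$. By Atiyah duality, $\beta_1^j$ maps to zero in $\pi_\ast(T_{n-1}\wedge T_{n-2})$. But $j\leq p-1$ because $p\geq7$, and this contradicts Lemma \ref{twocells}.
\end{proof}

\end{document}
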